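\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Con}{Con}

\begin{document}
\baselineskip=16pt

\begin{center}
{\bf Relations among tautological differential forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}


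\vspace{20pt}

In {\em Rings of tautological forms on moduli spaces of curves} \cite{dJL},
de Jong and van der Lugt lifted the tautological rings of $\M_g$, and of the
fiber powers $\cC^r$ of the universal curve, to rings $\cR^*(\cC^r)$ of
differential forms. They proved that these rings are finite dimensional and
spanned by forms attached to graphs, and they computed the part of degree 2.
To our knowledge, the relations in higher degree have remained unknown, even
for large genus.

We determine $\cR^{2k}(\cC^r)$ for every $r$ and every $k\leq g/3$.
Section A gives a spanning set indexed by {\em reduced} graphs. By Theorem 1,
each reduced graph with more than $g$ edges occurs in a relation. In Section B,
an arbitrary relation is continued analytically to the square of Teichm\"uller
space, where the Torelli group of one factor turns it into an identity of
linear algebra, Proposition 2. The main result, Theorem 2, follows: a reduced
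graph with at most $g$ edges occurs in no relation. In particular, the reduced
graphs give a basis of $\cR^{2k}(\cC^r)$ if and only if $g\geq 3k$.
We assume $g\geq 3$ throughout.

\vspace{15pt}
\noindent {\bf A. Graph relations}
\vspace{10pt}

\noindent I. {\em The rings.}
\vspace{10pt}

Let $\pi:\cC\rightarrow\M_g$ be the universal curve, and let $\cC^0=\M_g$.
Let $\sh$ be the first Chern form of $\mathcal{O}(\Delta)$ on $\cC^2$ for the
metric given by the Arakelov--Green function. The rings $\cR^*(\cC^r)$ are the
smallest system of $\R$-algebras of smooth forms which contains $\sh$ and is
closed under
\begin{enumerate}
\item[(i)] pull-back by maps which permute, repeat or forget points,
\item[(ii)] integration $\int_j$ over the $j^{th}$ point.
\end{enumerate}
Let $\se=\sh|_\Delta$ and $\kappa=\pi_*(\se^2)$. Subscripts will indicate the
points on which a form depends. We have \cite{dJ,dJL}
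\begin{equation}\label{ara}
\int_j \sh_{ij}=1\,,\qquad \int_j\se_j=2-2g\,,\qquad
\int_j\sh_{ij}\,\se_j=\se_i\,.
\end{equation}

The universal Jacobian is a flat torus bundle. The derivative of the section
$p\mapsto (2g-2)p-K$, divided by $2g-2$, is a closed 1-form $\xi$ on $\cC$ with
values in the local system $H_1(C,\R)$. The components of $\xi$ restrict to the
harmonic 1-forms on each fiber. With the intersection pairing, we define
$$\theta_{ij}=\langle\xi_i,\xi_j\rangle=\theta_{ji}\,.$$
The curvature formula for the Deligne pairing of two divisors of degree~0,
see {\em Torus bundles and 2-forms on the universal family of Riemann surfaces}
\cite{dJ}, yields the equality of forms
\begin{equation}\label{theta}
\theta_{ij}=-\sh_{ij}-\frac{\se_i+\se_j}{2g-2}-\frac{\kappa}{(2g-2)^2}\,.
\end{equation}
The case $i=j$ is included, with $\sh_{ii}=\se_i$.

\vspace{10pt}
\noindent II. {\em Reduced graphs.}
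\vspace{10pt}

Our graphs have $r$ labelled {\em external} vertices and any number of
unlabelled {\em internal} vertices. They may be disconnected and may have loops
and multiple edges. Automorphisms act on half-edges and fix the external
vertices. The valence of a vertex $v$ is denoted by $n_v$.
Assign a point of the curve to each vertex, and let
$$\alpha_\Gamma=\int_{\text{internal vertices}}\ \prod_{\text{edges }ij}
\theta_{ij}\ \in\cR^{2k}(\cC^r)\,.$$
Here, the {\em degree} $k$ of $\Gamma$ is the number of edges minus the number
of internal vertices.

A graph is {\em reduced} if every internal vertex has valence at least 3, and no
internal vertex of valence 3 carries a loop. A reduced graph of degree $k$ has
at most $3k$ edges. The following Lemma is a variant of the graph calculus
of \cite{dJL}, where the edges carry $\sh$ instead of $\theta$.

\begin{Lemma}\label{span}
The forms $\alpha_\Gamma$ of the reduced graphs span $\cR^*(\cC^r)$.
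\end{Lemma}

\begin{proof}
The span of the forms of all graphs is closed under products and under (i) and
(ii). Squaring \eqref{theta} for $i=j$ and integrating, we find
$$\kappa=\frac{g-1}{g}\int_j\theta_{jj}^2\,.$$
So the span contains $\kappa$, and then $\se$ and $\sh$ by \eqref{theta}.
It therefore equals $\cR^*(\cC^r)$.

An internal vertex of valence 0 or 1 makes $\alpha_\Gamma$ vanish. An internal
vertex of valence 2 is removed by
$$\int_j\theta_{jj}=2g\,,\qquad \int_j\theta_{ij}\theta_{jl}=-\theta_{il}\,.$$
Finally, \eqref{ara} and \eqref{theta} give
$\int_j\theta_{ij}=\int_j\theta_{ij}\se_j=0$ for $i\neq j$. Hence
$\int_j\theta_{ij}\theta_{jj}=0$, and a loop at an internal vertex of valence 3
makes $\alpha_\Gamma$ vanish.
\end{proof}

\vspace{10pt}
\noindent III. {\em Relations.}
\vspace{10pt}

The construction below appears in cohomology in Morita's {\em Generators for
the tautological algebra of the moduli space of curves} \cite{Mo2} and in
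Randal-Williams' {\em Relations among tautological classes revisited} \cite{RW}.
It applies to forms without change, compare \cite{dJL}.

\begin{Theorem}\label{rel}
Fix the valences of the external vertices and a multiset of internal valences,
the latter all at least 3. If the sum of all the valences is $2E$ with $E>g$,
then
$$\sum_\Gamma\frac{\alpha_\Gamma}{|\Aut(\Gamma)|}=0\,,$$
where $\Gamma$ runs over the reduced graphs with these valences.
\end{Theorem}

\begin{proof}
Label all the vertices, and let $\zeta=\sum_v s_v\xi_v$ for scalars $s_v$.
Since $\zeta$ has $2g$ components, each a 1-form,
$\langle\zeta,\zeta\rangle^E=0$. By Wick's formula, the coefficient of
$\prod_v s_v^{n_v}/n_v!$ in $\exp(\frac12\langle\zeta,\zeta\rangle)$ is the sum
of $\prod\theta_{ij}$ over all pairings of the half-edges. So this sum vanishes.
Now integrate over the internal vertices. The number of pairings which produce
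$\Gamma$ is inversely proportional to $|\Aut(\Gamma)|$, and the graphs which are
not reduced contribute 0.
\end{proof}

\vspace{10pt}
\noindent IV. {\em Vertex tensors.}
\vspace{10pt}

A {\em vertex tensor} of valence $n$ is an alternating $n$-tensor on a
symplectic vector space whose coefficients have parity $n$ in a supercommutative
algebra. The basic examples are
$$\xi^{\otimes n}\qquad\text{and}\qquad m_n=\pi_*(\xi^{\otimes n})\,,$$
which are forms of degree $n$ and $n-2$.

Let a vertex tensor $T_v$ of valence $n_v$ be given at each vertex of $\Gamma$.
Expand $\prod\theta_{ij}$ in the components of the $\xi_v$, gather the factors
belonging to each vertex, and replace the components of $\xi_v^{\otimes n_v}$ by
those of $T_v$. The result $\Con_\Gamma(T)$ is linear in each $T_v$. We have
\begin{equation}\label{con}
\alpha_\Gamma=\Con_\Gamma(T)\,,\qquad
T_v=\begin{cases}\xi_v^{\otimes n_v}& v\text{ external,}\\
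m_{n_v}& v\text{ internal.}\end{cases}
\end{equation}

\vspace{15pt}
\noindent {\bf B. Analytic continuation}
\vspace{10pt}

\noindent I. {\em Teichm\"uller space.}
\vspace{10pt}

Let $\Sigma$ be a closed oriented surface of genus $g$ with a base point, and let
$$\Pi=\pi_1(\Sigma)\,,\qquad H=H_1(\Sigma,\Z)\,,\qquad V=H\otimes\C\,.$$
Let $\Mod$ be the mapping class group of $\Sigma$ relative to a disk with the
base point on its boundary. The Torelli group $\cI\subset\Mod$ is the kernel of
the action on $H$.

Let $\cU\rightarrow\cT$ be the Bers fiber space over Teichm\"uller space
\cite{Be}. The space $\cU$ is contractible, and $\cU/\Pi$ is the universal curve
over $\cT$. The group $\Mod$ acts holomorphically on $\cU$ via $\Aut(\Pi)$.
Choose a map
$$w:\cU\rightarrow H\otimes\R$$
for which $(2g-2)w$ lifts the section $(2g-2)p-K$. Then $\xi=dw$, and
$$w(\gamma p)=w(p)+[\gamma]\,,\qquad w(\phi p)=\phi_*w(p)+c(\phi)$$
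for $\gamma\in\Pi$ and $\phi\in\Mod$, with $c(\phi)\in\frac{1}{2g-2}H$.
The restriction of $c$ to $\cI$ is a $\Mod$-equivariant homomorphism.

For $\tau\in\cT$, let $F_\tau\subset V$ be the annihilator of the holomorphic
1-forms. The Lagrangian $F_\tau$ varies holomorphically, and $w$ is holomorphic
modulo $F_\tau$.

\vspace{10pt}
\noindent II. {\em Doubling the variables.}
\vspace{10pt}

A bar over a complex manifold will denote the conjugate complex structure. For
$(\tau,\tau')\in\cT\times\overline{\cT}$, let
$$F=F_\tau\,,\qquad F'=\overline{F_{\tau'}}\,.$$
By Riemann's bilinear relations, the Hermitian form $i\langle u,\bar u\rangle$
is definite of opposite signs on $F$ and $F'$. Hence $V=F\oplus F'$.
The projections $P$ onto $F$ and $P'$ onto $F'$ are holomorphic on
$\cT\times\overline{\cT}$. Let
$$B=dP\,.$$

The function
$$W(p,p')=P'w(p)+Pw(p')$$
is holomorphic on $\cU\times\overline{\cU}$ and restricts to $w$ on the diagonal.
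We write $\xi=dW$ from now on. Directly from the definition,
\begin{equation}\label{shift}
(1\times\gamma)^*\xi=\xi+B[\gamma]\,,\qquad (1\times\phi)^*\xi=\xi
\end{equation}
for $\gamma\in\Pi$ and for $\phi\in\cI$ with $c(\phi)=0$.

The form $\xi$ is invariant under the diagonal action of $\Pi$, so it descends to
$$\cZ=(\cU\times\overline{\cU})/\Pi\ \longrightarrow\ \cT\times\overline{\cT}\,.$$
The fibers are complex surfaces homotopy equivalent to $\Sigma$. Contract
$\xi^{\otimes n}$ with lifts of $n-2$ tangent vectors of the base. The result is
a holomorphic 2-form on the fiber which does not depend upon the lifts.
Integration over the fundamental class of $\Sigma$ defines a holomorphic
extension of $m_n$ to $\cT\times\overline{\cT}$.

By \eqref{con}, every $\alpha_\Gamma$ now extends to a holomorphic form on the
fiber power $\cZ^r$. The latter is connected and contains the $r^{th}$ fiber
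power of $\cU/\Pi$ as a totally real submanifold of maximal dimension.
The identity theorem gives the following result.

\begin{Lemma}\label{ext}
Every linear relation among the $\alpha_\Gamma$ on $\cC^r$ holds on $\cZ^r$.
\end{Lemma}

\vspace{10pt}
\noindent III. {\em The Magnus representation.}
\vspace{10pt}

Let $S=\prod_{l\geq0}S^lV$ be the completed symmetric algebra, and embed $\Z[H]$
in $S$ by $u\mapsto e^u$. To separate the two roles of a vector $u\in V$, we write
$u$ for the element of $S$ and $[u]$ for the element of the module $S\otimes V$.
We identify $[y]\otimes[z]$ with the endomorphism $\langle y,\cdot\,\rangle z$
of $V$.

Give $\Sigma$ the standard cell structure with one vertex and $2g$ edges, and let
$\widehat\Sigma$ be the universal abelian cover. The cellular 1-chains of
$\widehat\Sigma$ form a free $\Z[H]$-module on the lifts of the edges at the base
point. The group $\Mod$ acts semilinearly on this module. The action of $\cI$ is
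the Magnus representation \cite{Mo1},
$$M:\cI\rightarrow (S\otimes\End V)^\times\,,\qquad M(\phi)=1+M_1(\phi)+\ldots\,.$$
The term $M_1$ of degree 1 is the Johnson homomorphism. By Johnson's theorem
\cite{Jo}, its values span the copy of $\Lambda^3V$ spanned by the tensors
$$Y(x,y,z)=\sum_{\text{cyclic}}x\,\big([y]\otimes[z]-[z]\otimes[y]\big)\,.$$

Let $\cI(l)$ be the group of $\phi\in\cI$ with $c(\phi)=0$ and $M_j(\phi)=0$ for
$0<j<l$. Let
$$\fg_l\subset S^lV\otimes V\otimes V$$
be the complex span of the $M_l(\phi)$ for $\phi\in\cI(l)$. Since $\cI(l)$ is
normal in $\Mod$, the space $\fg_l$ is stable under $\Sp(H)$, and so under its
Zariski closure $\Sp(V)$. Let
$$\beta(x,y)=x[y]-y[x]\,.$$

\begin{Lemma}\label{mag}
For $l\geq 1$, the space $\fg_l$ contains the following tensors.
\begin{enumerate}
\item[(a)] For $l$ odd, $f\cdot Y(x,y,z)$, where $x,y,z$ are pairwise orthogonal
and $f$ is a product of $l-1$ vectors orthogonal to $x,y,z$.
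\item[(b)] For $l$ even,
$$f\cdot\big(\beta(x,y)\otimes\beta(x',z)+\beta(x',z)\otimes\beta(x,y)\big)\,,$$
where $x,x',y,z$ are pairwise orthogonal and $f$ is a product of $l-2$ vectors
orthogonal to $x,x',y,z$.
\end{enumerate}
\end{Lemma}

\noindent The representations involved are those found in the image of the higher
Johnson homomorphisms by Asada and Nakamura \cite{AN}. We give a direct argument.

\begin{proof}
By polarization, we may assume $f$ is a power of a single vector. Then all the
vectors lie in a Lagrangian $L$. The tensors (a) lie in the image of
$$S^{l-1}L\otimes\Lambda^3L\rightarrow S^lL\otimes\Lambda^2L\,,$$
and the tensors (b) lie in the kernel of
$$S^lL\otimes S^2L\rightarrow S^{l+1}L\otimes L\,.$$
By Pieri's rule, these are irreducible representations of $\mathrm{GL}(L)$, of
highest weights $(l,1,1)$ and $(l,2)$. The group $\Sp(V)$ is transitive on
Lagrangians, and the stabilizer of $L$ surjects onto $\mathrm{GL}(L)$. So for
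each $l$, we need only one nonzero tensor of the stated form in $\fg_l$.

For $l=1$, the quotient $\Lambda^3V/\fg_1$ is a subquotient of $V$, by the
equivariance of $c$. Hence $\fg_1$ contains the primitive part of $\Lambda^3V$,
which contains $\Lambda^3L$.

For $l\geq2$, commutators of length $l$ in $\cI$ lie in $\cI(l)$. Therefore
$\fg_l$ contains all iterated brackets of $l$ elements of $\Lambda^3V$.
Choose independent and pairwise orthogonal vectors $x,y,z$. Choose $u$
orthogonal to $x$ and $z$ with $\langle u,y\rangle=1$. Let
$$D=Y(x,y,u)\,,\qquad \beta=\beta(x,y)\,,\qquad\beta'=\beta(x,z)\,.$$
The endomorphism $D$ is self-adjoint for $\langle\,,\rangle$ and satisfies
$D\beta=-x\beta$ and $D\beta'=0$. Hence
$$[D,\beta\otimes\beta']=x\,\beta\otimes\beta'\,,\qquad
[D,\beta'\otimes\beta]=-x\,\beta'\otimes\beta\,.$$
Since $x\,Y(x,y,z)=\beta\otimes\beta'-\beta'\otimes\beta$, we obtain
$$\mathrm{ad}_D^{\,l-1}\,Y(x,y,z)=
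x^{l-2}\big(\beta\otimes\beta'+(-1)^l\beta'\otimes\beta\big)\,,$$
which is nonzero and of the required form.
\end{proof}

\vspace{10pt}
\noindent IV. {\em Monodromy of the vertex tensors.}
\vspace{10pt}

Fix a point of $\cT\times\overline{\cT}$. To $X\in S^lV\otimes V\otimes V$, we
attach a vertex tensor $\mu(X)$ of valence $l+2$ at this point. It is linear in
$X$. For $X=u_1\cdots u_l\,[y]\otimes[z]$, its value on the tangent vectors
$t_1,\ldots,t_l$ is
\begin{equation}\label{mu}
\sum_{\rho\in\mathfrak{S}_l}
B(t_1)u_{\rho(1)}\wedge\cdots\wedge B(t_l)u_{\rho(l)}\wedge P'y\wedge Pz\,.
\end{equation}

\begin{Proposition}\label{vertex}
For $l\geq 1$, there is a linear map $\lambda$ on $S\otimes\End V$ which vanishes
in degrees greater than $l$, equals $\pm\mu$ in degree $l$, and satisfies
$$(1\times\phi^{-1})^*\,m_{l+2}=\lambda\big(M(\phi)\big)$$
at the fixed point for all $\phi\in\cI(1)$. The sign is universal.
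\end{Proposition}

\begin{proof}
Fix $t_1,\ldots,t_l$. For $u\in V$, let $\Psi_u$ be the 2-form on the fiber
obtained by contracting $(\xi+Bu)^{\otimes(l+2)}$ with lifts of the $t_j$.
It descends to $(\widehat\Sigma\times\widehat\Sigma)/H$. Since $B$ is pulled back
from the base, $\Psi_u$ is a polynomial in $u$ of degree at most $l$.
By \eqref{shift}, translation of the second factor by $u\in H$ pulls $\Psi_0$
back to $\Psi_u$.

Again by \eqref{shift}, the value of $(1\times\phi^{-1})^*m_{l+2}$ on the $t_j$
is the integral of the same form $\Psi_0$ over the graph of the based lift of
$\phi$ to $\widehat\Sigma$. We compute it cellularly. The form $\Psi_0$ vanishes
on the cells of types $(2,0)$ and $(0,2)$. The chains of type $(1,1)$ are
identified with $\Z[H]\otimes H\otimes H$, where $\Z[H]$ translates the second
factor. Let $J$ be the $(1,1)$ part of a cellular approximation of the diagonal.
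By the K\"unneth decomposition of the diagonal of $\Sigma$, the constant term of
$J\in S\otimes\End V$ is $\pm1$. The $(1,1)$ part for the graph of $\phi$ is
$M(\phi)J$.

For lifted edges $y,z$ and $f\in S$, let
$$\lambda_0\big(f\,[y]\otimes[z]\big)=
f(\partial_u)\int_{y\times z}\Psi_u\ \Big|_{u=0}\,.$$
By Taylor's formula, $\lambda_0$ restricts to integration of $\Psi_0$ on the
chains of type $(1,1)$. It vanishes in degrees greater than $l$. Along the fiber,
the periods of $\xi$ over $y$ in the first factor and over $z$ in the second are
$P'y$ and $Pz$. So $\lambda_0$ is given by \eqref{mu} in degree $l$.
We take $\lambda(M)=\lambda_0(MJ)$.
\end{proof}

\vspace{10pt}
\noindent V. {\em The leading coefficient of a relation.}
\vspace{10pt}

Consider a nontrivial relation among reduced graphs of degree $k$,
\begin{equation}\label{R}
\sum_{\Gamma'}q_{\Gamma'}\,\alpha_{\Gamma'}=0\,.
\end{equation}
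Among the graphs with nonzero coefficient, let $\Gamma$ have the fewest edges.
Equivalently, $\Gamma$ has the fewest internal vertices.

{\em Test data} for $\Gamma$ consist of a tensor $X_v\in\fg_{n_v-2}$ for each
internal vertex $v$, and a vector $y_h\in V$ for each half-edge $h$ at an external
vertex. They determine vertex tensors $T_v$. At an internal vertex,
$T_v=\mu(X_v)$. At an external vertex, $T_v$ is the part of
$$\Big(\sum_{h\in v}By_h\Big)^{\otimes n_v}$$
which is linear in each $y_h$.

The formulas for $T_v$ make sense for any $P$, $P'$ and $B$. Given a symplectic
basis $a_c,b_c$ of $V$, the {\em standard} choice is the following. The maps $P'$
and $P$ are the projections onto the spans of the $a_c$ and of the $b_c$, and
\begin{equation}\label{std}
B=\sum_{c=1}^g\Big(\epsilon_c\,\langle a_c,\cdot\,\rangle\,a_c
+\epsilon'_c\,\langle b_c,\cdot\,\rangle\,b_c\Big)
\end{equation}
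for $2g$ independent odd variables $\epsilon_c,\epsilon'_c$.

\begin{Proposition}\label{lead}
For some symplectic basis of $V$ with the standard $P,P',B$, and for all test data,
\begin{equation}\label{L}
\sum_{\Gamma'}\ \sum_{\iota}\ q_{\Gamma'}\Con_{\Gamma'}(T)=0\,.
\end{equation}
Here, $\iota$ runs over the valence preserving identifications of the vertices of
$\Gamma'$ with those of $\Gamma$ which fix the external vertices.
\end{Proposition}

\begin{proof}
We first prove \eqref{L} for the $P,P',B$ of an arbitrary point of
$\cT\times\overline{\cT}$. By multilinearity, we may assume $y_h\in H$ and
$$X_v=M_{n_v-2}(\phi_v)\,,\qquad \phi_v\in\cI(n_v-2)\,.$$
For integers $N_v$ and $N_h$, let $\phi=\prod_v\phi_v^{N_v}$ in a fixed order.
For each external vertex $i$, choose $\gamma_i\in\Pi$ of class
$\sum_{h\in i}N_hy_h$. By Lemma \ref{ext}, relation \eqref{R} holds on the $r^{th}$
fiber power of $\cU\times\overline{\cU}$. Pull it back by the map which acts as
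$1\times\phi^{-1}$ on the base and as $1\times\phi^{-1}\gamma_i$ on the $i^{th}$
factor, and evaluate at a fixed point.

Give $N_v$ weight $n_v-2$ and $N_h$ weight 1. The part of $M(\phi)$ of degree $l$
is a polynomial in the $N_v$ of weight at most $l$. Its terms of weight $l$ form
the part of degree $l$ of
$$\prod_v\exp(N_vX_v)\,.$$
By Proposition \ref{vertex}, an internal vertex of $\Gamma'$ of valence $l+2$
contributes to \eqref{con} a polynomial of weight at most $l$. Its terms of weight
$l$ are obtained by applying $\pm\mu$ to the part of degree $l$ of the above
product. By \eqref{shift}, an external vertex $i$ of $\Gamma'$ of valence $n$
contributes a polynomial of weight at most $n$, with top part
$$\Big(\sum_{h\in i}N_h\,By_h\Big)^{\otimes n}\,.$$
For every $\Gamma'$, these bounds sum to $2k$.

The pulled back relation is thus a polynomial in the $N$ which vanishes at all
integer points. We extract the coefficient of $\prod_vN_v\prod_hN_h$. The monomial
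has weight $2k$, so only the top parts contribute. Each internal vertex of
$\Gamma'$ uses at least one of the $N_v$. By the minimality of $\Gamma$, each uses
exactly one. The coefficient is therefore the left side of \eqref{L}, up to sign.

It remains to reach the standard $P,P',B$. A {\em frame} is a Lagrangian
$F\subset V$ together with a basis of $V/F$. The frames form a single orbit of
$\Sp(V)$. Two frames with transverse Lagrangians $F$ and $F'$ determine
projections $P,P'$, a basis $a_c$ of $F'\cong V/F$, and a basis $b_c$ of
$F\cong V/F'$. Define $B$ by \eqref{std}. For fixed test data, the left side of
\eqref{L} is then a regular function on the variety of transverse pairs of frames.

On the curve of $\tau$, choose $g$ points at which the evaluations of holomorphic
1-forms give a basis of $V/F_\tau$. We obtain a frame. The codifferential of the
period map is multiplication of 1-forms. So, along the Schiffer variation at the
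$c^{th}$ point, $dP$ is a nonzero multiple of $\langle a_c,\cdot\,\rangle a_c$.
The same holds for $\tau'$ and the $b_c$. After scaling these $2g$ tangent
vectors, the restriction of $dP$ to their span is \eqref{std}. Hence \eqref{L}
holds for this pair of frames.

Changing the marking of $\tau'$ moves the second frame by an arbitrary element of
$\Sp(H)$. By Zariski density, \eqref{L} holds for every second frame transverse to
the first. We choose one for which $\langle a_c,b_{c'}\rangle=\delta_{cc'}$.
\end{proof}

\vspace{15pt}
\noindent {\bf C. Independence}
\vspace{10pt}

\noindent I. {\em The main result.}
\vspace{10pt}

Suitable test data isolate a single graph in Proposition \ref{lead}. They are
constructed in Section D, and the outcome is a converse to Theorem \ref{rel}.

\begin{Theorem}\label{main}
Let $g\geq3$ and $r\geq0$. A reduced graph has a nonzero coefficient in some
linear relation among the forms of reduced graphs on $\cC^r$ if and only if it has
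more than $g$ edges.
\end{Theorem}

A reduced graph of degree $k$ has at most $3k$ edges. Equality holds for $k$
disjoint copies of the graph with two internal vertices joined by three edges.
Together with Lemma~\ref{span}, we conclude the following result.

\begin{Theorem}\label{basis}
The forms of the reduced graphs of degree $k$ are a basis of $\cR^{2k}(\cC^r)$ if
and only if $g\geq3k$. In particular, in all degrees $2k$ with $k\leq g/3$, the
ring $\cR^*(\M_g)$ is the polynomial algebra on the connected reduced graphs.
\end{Theorem}

\vspace{10pt}
\noindent II. {\em Examples.}
\vspace{10pt}

Let $G(k)$ be the number of reduced graphs of degree $k$ with $r=0$. In degree 1,
there are the figure eight and the graph with three parallel edges, so $G(1)=2$,
as found in \cite{dJL}. In degree 2, there are 8 connected graphs and 3 products.
Hence
$$\dim\cR^4(\M_g)=11\qquad\text{for }g\geq6\,,$$
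and the dimension is smaller for $g=3,4,5$.

The cohomology classes of the forms in $\cR^*(\M_g)$ are the polynomials in the
$\kappa$ classes. These satisfy no relations in complex degree $k\leq g/3$
\cite{Bo,Mi}. In this range, the exact forms in $\cR^{2k}(\M_g)$ therefore make
up a space of dimension
$$G(k)-p(k)\,,$$
where $p$ is the partition function. For $k=1$, the space is spanned by the Levi
form of the Kawazumi--Zhang invariant \cite{dJL,Ka,Zh}. For $k=2$, its dimension
is 9.

Adding a perfect matching to a cycle of length $2k$ gives a reduced trivalent
graph. Such a graph has at most $3k\cdot4^k$ rooted oriented Hamiltonian cycles, so
$$G(k)\geq\frac{(2k-1)!!}{3k\cdot4^k}\,.$$
The number of independent exact tautological forms thus grows faster than any
exponential in $k$.

\vspace{10pt}
\noindent III. {\em Remarks.}
\vspace{10pt}

Trivalent graphs were attached to tautological classes by Kawazumi and Morita
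\cite{KM}, and the associated forms were studied by Kawazumi \cite{Ka}.
In cohomology, the graphs satisfy relations of IH type in every genus.
By Theorem \ref{basis}, no stable relation among reduced trivalent graphs holds
for the forms.

The idea of letting monodromy act on only one of two conjugate sets of variables
is used for the rank of the Betti map by Andr\'e, Corvaja, and Zannier \cite{ACZ}.
Here it is applied to the fiber integrals $m_n$, which depend on more than the
Abel--Jacobi map at a point and require the Magnus representation.

Theorem \ref{main} gives information in all degrees. For example, the graph with
one internal vertex and $g$ loops has a nonzero form in $\cR^{2g-2}(\M_g)$.
However, we do not determine all the relations among graphs with more than $g$
edges. The dimension of $\cR^{2k}(\cC^r)$ for $k>g/3$ is left open.

\vspace{15pt}
\noindent {\bf D. Proof of Theorem \ref{main}}
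\vspace{10pt}

One implication is Theorem \ref{rel}. For the other, suppose a graph with at most
$g$ edges occurs in a relation. We may assume the relation is homogeneous, as in
\eqref{R}. Then the graph $\Gamma$ of Section B.V also has at most $g$ edges.
We will show $q_\Gamma=0$, a contradiction.

\vspace{10pt}
\noindent I. {\em Fixed and moving half-edges.}
\vspace{10pt}

At each internal vertex, select two half-edges on different edges. If the vertex
has $\ell$ loops, we require exactly $\min(\ell,2)$ of the two to lie on loops.
Such a selection exists since $\Gamma$ is reduced. The selected half-edges are
{\em fixed}. All others, including those at external vertices, are {\em moving}.
An edge is {\em mixed} if it is not a loop and exactly one of its halves is fixed.

We take a selection with the fewest mixed edges. Then,
\begin{equation}\label{star}
\text{\parbox{0.8\textwidth}{no vertex carries both the fixed half of a mixed edge
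and the moving half of a mixed edge.}}
\end{equation}
Otherwise, exchanging the roles of these two half-edges would give a permitted
selection with two fewer mixed edges.

\vspace{10pt}
\noindent II. {\em The test data.}
\vspace{10pt}

Let $a_c,b_c$ be the basis of Proposition \ref{lead}, and write $a_c^*=b_c$ and
$b_c^*=a_c$. By \eqref{std}, every basis vector $u$ satisfies
\begin{equation}\label{conv}
Bu=\pm\,\epsilon(u)\,u^*\,,
\end{equation}
where the $\epsilon(u)$ are $2g$ independent odd variables.

Give the edges of $\Gamma$ distinct indices $c\in\{1,\ldots,g\}$. We assign a basis
vector $w_h$ to each half-edge $h$ according to two rules:
\begin{enumerate}
\item[(i)] the halves of the edge $c$ receive $a_c$ and $b_c$,
\item[(ii)] the fixed half-edges at an internal vertex receive one $a$ and one $b$.
\end{enumerate}
The assignment is possible since a union of two matchings is bipartite. The
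{\em letter} of $h$ is $w_h$ if $h$ is fixed and $w_h^*$ if $h$ is moving.
For $h$ at an external vertex, let $y_h$ be its letter.

Let $v$ be an internal vertex of valence $l+2$. Let $y$ and $z$ be the fixed
letters, of types $a$ and $b$ respectively, and let $x_1,\ldots,x_l$ be the moving
letters. Any two letters at $v$ are orthogonal unless they are the halves of a loop
with two moving halves. In particular, $y$ and $z$ are orthogonal to all the letters
at $v$. A moving letter equals $y$ or $z$ exactly when it lies on a loop with the
corresponding fixed half-edge.

\begin{Lemma}\label{test}
There is a tensor $X_v\in\fg_l$ in which
$$x_1\cdots x_l\ [y]\otimes[z]$$
has a nonzero coefficient, and all of whose terms are rearrangements of the same
$l+2$ letters.
\end{Lemma}

\begin{proof}
Let $l$ be odd. There is a moving half-edge at $v$ which is not on a loop. If $v$
has no loops, any moving half-edge will do. If $v$ has one loop, then $n_v\geq5$
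since $\Gamma$ is reduced, and only one half-edge off the loop is fixed. If $v$ has
more loops, there is an odd number of half-edges off the loops, all moving. Let $x$
be the letter of such a half-edge, and let $f$ be the product of the other moving
letters. Lemma \ref{mag}(a) provides $X_v$, with coefficient 1.

Let $l$ be even. We choose two moving half-edges with letters $x\neq y$ and
$x'\neq z$. If $v$ has at least two loops, take $x=z$ and $x'=y$. Otherwise, all the
letters at $v$ are pairwise orthogonal and at most one moving letter lies in
$\{y,z\}$, so any two moving half-edges will do in a suitable order. Let $f$ be the
product of the other moving letters. Lemma \ref{mag}(b) provides $X_v$. The
coefficient is 2 in the first case and 1 in the second.
\end{proof}

\vspace{10pt}
\noindent III. {\em Evaluation.}
\vspace{10pt}

We insert the test data in \eqref{L} and extract the coefficient of
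$$\prod_{h\text{ moving}}\epsilon(w_h^*)\,.$$
The variables in the product are distinct, since the $w_h$ are distinct.

In each term of $T_v$, the operator $B$ {\em converts} some of the letters at $v$ by
\eqref{conv}. It converts all the letters at an external vertex, and all but two at
an internal vertex. For a product of such terms to contribute, the converted letters
must be exactly the $w_h^*$ with $h$ moving, each taken once.

A basis vector is a letter at two different vertices only if it belongs to a mixed
edge. It is then the letter of both halves, and must be converted at exactly one
end. Suppose it is converted at the vertex $v$ of the fixed half. The number of
conversions at $v$ is prescribed, so some moving letter of $v$ must be converted at
another vertex instead. That letter also belongs to a mixed edge, which contradicts
\eqref{star}. Hence every vertex converts precisely its own moving letters.

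At an internal vertex, the letters $y$ and $z$ remain. The projections in
\eqref{mu} preserve $[y]\otimes[z]$ and kill $[z]\otimes[y]$. By Lemma \ref{test},
the contributing part of each $T_v$, internal or external, is a nonzero multiple of
$$\prod_{\substack{h\in v\\ h\text{ moving}}}\epsilon(w_h^*)\ \cdot\
\bigwedge_{h\in v}w_h\,.$$

The contraction of such tensors along $\Gamma'$ is the product of their scalar
factors times a constant which depends only on the $w_h$ and $\Gamma'$. To find the
constant, introduce an odd variable $\eta_h$ for every half-edge, and use the
tensors
$$\zeta_v^{\otimes n_v}\,,\qquad \zeta_v=\sum_{h\in v}\eta_hw_h\,,$$
which have the same form. The contraction is
$$\prod_{\text{edges }ij\text{ of }\Gamma'}\langle\zeta_i,\zeta_j\rangle\,.$$
For an edge $c$ of $\Gamma$, let $\omega_c=\eta_h\eta_{h'}$, where $w_h=a_c$ and
$w_{h'}=b_c$. The $\omega_c$ commute and have square 0. The pairing
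$\langle\zeta_i,\zeta_j\rangle$ is the sum of the $\omega_c$ over the edges of
$\Gamma$ joining $i$ and $j$, multiplied by 2 if $i=j$.

So the contraction vanishes unless $\iota$ comes from an isomorphism
$\Gamma'\cong\Gamma$. In that case, it is a positive multiple of $\prod_c\omega_c$.
The extracted coefficient of \eqref{L} is therefore a nonzero multiple of
$q_\Gamma$. We conclude $q_\Gamma=0$, and the proof of Theorem \ref{main} is
complete. \qed

\end{document}
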